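# Rigorous ground state phases of the quantum Newman-Moore model in a longitudinal field

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground state phase diagram of the quantum Newman-Moore model in a longitudinal field (qTPMz) has been conjectured from numerics on finite tori. We prove several of its main features in the thermodynamic limit and obtain an exact law for one of its transitions. At zero longitudinal field $k$, the magnetization jumps for transverse fields $h<h_c$, where $0.37J\le h_c\le J$. The magnetizations on the two sides of the jump are in the ratio $-1/3$ exactly, except for at most countably many $h$, none below $0.37J$. We construct the frustrated phase as a gapped crystal with three ground states. The construction covers all $-3J<k<0$ at small $h$, and reaches the $k=0$ line along the whole segment $h\le0.37J$. In this region the limiting state is the same for all sequences of tori whose two sides diverge. Lastly, explicit gap bounds show that the ferromagnet and the paramagnet form one trivial phase, and exclude a spin liquid for $k<-3J-2.06h$.

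## I. Introduction

The Newman-Moore or triangular plaquette model (TPM) [1] describes Ising spins with three-body interactions on the downward-pointing triangles of the triangular lattice. After a shear, the sites form $\mathbb Z^2$ and the plaquettes are $p=\{x,x+e_1,x+e_2\}$. Its minima are the orbits of the rule 60 cellular automaton, and their number on a torus depends strongly on the size [2].

A transverse field gives the quantum model (qTPM), which is self-dual at $h=J$. Simulations and series expansions indicate a first-order transition at that point [2–4], although a continuous one has also been proposed [5].

Sfairopoulos and Garrahan [6] added a longitudinal field,

$$H=-J\sum_pB_p-h\sum_iX_i-k\sum_iZ_i,\qquad B_p=\prod_{i\in p}Z_i,\quad J>0, \tag{1}$$

on tori of $N=L\times M$ sites. From transfer matrices and matrix product states they conjectured a phase diagram with three regimes: a ferromagnet (FM) for $k>0$, a frustrated phase for $-3J<k<0$, and a paramagnet (PM). The first two meet on a first-order line at $k=0$, which is expected to end at $h=J$. They observed frustrated phases that depend on the sequence of sizes, and left open whether a spin liquid lies near $k=-3J$.

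General theorems reach only part of this picture. Classical codes are stable under sufficiently weak *symmetric* perturbations [7,8], which applies at $k=0$ but not at $k\ne0$. Quantum Pirogov-Sinai theory [9,10] needs a perturbation that is small compared with the Peierls constant. Here that constant is proportional to $|k|$ near $k=0$, so the theory does not reach the first-order line at any $h\neq0$.

Our central result is a proof of this line and of the phases on both sides of it, with an explicit range of $h$. We also obtain the exact ratio of the two magnetizations, without any expansion in $h$. No simulations are used.

Section II treats the classical minima and Sec. III states the results. Section IV deals with the $k=0$ line and Sec. V with the vicinity of $k=-3J$. Section VI discusses what remains open. The other proofs are in the Appendices.

## II. Classical frustrated phase

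Let $\kappa=-k$, and let $\nu_p$ be the number of up spins in $p$. Every site belongs to three plaquettes, so the energy at $h=0$ is

$$E=-N\left(J+\tfrac13\kappa\right)+\sum_pv_\kappa(\nu_p), \tag{2}$$

$$v_\kappa(0)=2J-\tfrac23\kappa,\quad v_\kappa(1)=0,\quad v_\kappa(2)=2J+\tfrac23\kappa,\quad v_\kappa(3)=\tfrac43\kappa .$$

For $0<\kappa<3J$ only $\nu_p=1$ is optimal. Define three *crystals* $\epsilon^q$, $q\in\mathbb Z_3$, by $\epsilon^q_x=+1$ if $x_1-x_2\equiv q\pmod 3$ and $\epsilon^q_x=-1$ otherwise.

**Lemma 1.** The crystals are the only configurations on $\mathbb Z^2$ with $\nu_p=1$ for all $p$.

*Proof.* If the origin is up, its six neighbours are down. Three plaquettes contain two of these neighbours but not the origin. Their remaining sites, $(2,-1)$, $(-1,2)$ and $(-1,-1)$, must be up. These vectors sum to zero, so repeating the argument fills the sublattice $x_1\equiv x_2\pmod 3$. Every plaquette meets that sublattice, so all other spins are down. ∎

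By compactness there is an $r_0$ with the following property. If $\nu_p=1$ within distance $r_0$ of a site, the $3\times3$ square around it agrees with a crystal.

A crystal with two seams fits on any torus at a cost $O(L+M)$. Hence at fixed $0<\kappa<3J$ every minimum has magnetization $M_z=-1/3+O(1/L+1/M)$. This extends the plateau proved in Ref. [6] for sizes $3P\times3Q$, and shows that the other plateaus found there are effects of finite width.

## III. Ground state phase diagram

Conjugation by $\prod_iZ_i$ reverses $h$, so we take $h\ge0$. For $h>0$ the ground state on a torus is unique and translation invariant, by the Perron-Frobenius theorem.

By the thermodynamic limit we mean $\min(L,M)\to\infty$. The limiting energy per site $e(h,k)$ is concave and independent of the sequence of sizes. Define

$$M_z^\pm(h)=-\partial_ke(h,0^\pm),\qquad m(h)=M_z^+(h).$$

Call $h$ *regular* if $e(\cdot,0)$ is differentiable at $h$. By concavity, all but countably many $h$ are regular.

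We write $Z_A=\prod_{i\in A}Z_i$, and similarly $X_A$ and $\epsilon_A^q$. The symbol $\langle\cdot\rangle_+$ denotes $k=0$ ground state correlations with all boundary spins up, in the limit of a large box.

**Theorem 1 (the $k=0$ line).** There is an $h_c$ with $0.37J\le h_c\le J$ such that:

(a) $m(h)>0$ for $h<h_c$, and $M_z^\pm(h)=0$ for $h>h_c$.

(b) At every regular $h\in(0,h_c)$,

$$M_z^-(h)=-\tfrac13M_z^+(h). \tag{3}$$

Moreover, in the thermodynamic limit followed by $k\to0^-$,

$$\langle Z_A\rangle\to\tfrac13\sum_q\epsilon^q_A\,\langle Z_A\rangle_+\quad\text{for every finite }A. \tag{4}$$

(c) Every $h\le0.37J$ is regular and has $m(h)>0.85$.

**Theorem 2 (frustrated phase).** There is an absolute constant $c>0$ such that the following hold in

$$\mathcal F=\{-3J<k<0,\ h\le c(3J+k)\}\ \cup\ \{-cJ\le k<0,\ h\le0.37J\}.$$

(a) On a sequence of growing $L\times L$ tori, the three lowest levels are degenerate up to terms exponentially small in $L$. The gap above them is at least $c\min(|k|,3J+k)$.

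(b) In infinite volume there are three distinct pure ground states $\omega_q$, permuted cyclically by a unit translation. They are the images of the crystals under a quasi-local automorphism.

(c) For $h>0$ and *every* sequence of tori with $\min(L,M)\to\infty$, the ground state converges on local observables to $\frac13\sum_q\omega_q$.

**Theorem 3 (trivial phase).** Let $\delta=\max(|k|-3J,0)$ and $\Omega=\sqrt{h^2+\delta^2}$. In each region below, the ground state on all sufficiently large tori is unique and has at least the stated gap.

| | Region | Gap |
|---|---|---|
| (a) | $k>0$ and $h\le0.37(J+k/3)$ | $J+k/3$ |
| (b) | $J+\lvert k\rvert\le0.37h$ | $0.46h$ |
| (c) | $\Omega^3>6Jh^2$ | $2\sqrt{\Omega^2-6Jh^2/\Omega}$ |
| (d) | $k<-3J-2.06h$ | $\delta-2.06h$ |

To interpret these gaps we use the spectral flow theorem [11]. Suppose that the lowest levels of a smooth family of finite-range, translation-invariant Hamiltonians stay separated from the rest by a gap uniform in the volume. Then their spectral projections are related by unitaries, whose action on observables converges to a quasi-local automorphism commuting with translations.

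Region (c) contains every point with $h>6J$ or $|k|>5.31J$. From any of the four regions one reaches such a point, without leaving the region, by increasing $h$ or $|k|$. The union is therefore connected, and it includes product states at $h=0$. So the FM and the PM are one phase, with no topological order, and any transition line between them must end.

Together, the theorems show that the segment $k=0$, $h\le0.37J$ separates two gapped phases, with a magnetization jump $4m/3>1.13$.

## IV. The $k=0$ line

Theorem 1(c) is proved in Appx. A. Here we prove the rest. For classical ferromagnets, Slawny [12] and Lebowitz [13] described equilibrium states as mixtures of symmetry images of the plus state. We adapt that idea using the Sierpinski structure of the TPM.

### A. Correlation inequalities

Consider $-\sum_AK_AZ_A-h\sum_iX_i$ with $K_A\ge0$, and a primed Hamiltonian with $|K'_A|\le K_A$ and the same $h$. The Trotter formula maps both to classical Ising systems with equal ferromagnetic bonds in the time direction. The Griffiths inequalities [14] therefore hold in the ground state:

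- $\langle Z_A\rangle$ is nonnegative, nondecreasing in the couplings and nonincreasing in $h$.
- $\langle Z_AZ_B\rangle\ge\langle Z_A\rangle\langle Z_B\rangle$ and $|\langle Z_A\rangle'|\le\langle Z_A\rangle$.

So does Lebowitz's inequality [13],

$$\langle Z_A\rangle-\langle Z_A\rangle'\ge\big|\langle Z_AZ_B\rangle\langle Z_B\rangle'-\langle Z_B\rangle\langle Z_AZ_B\rangle'\big|. \tag{5}$$

Indeed, put $t_i=s_is_i'$ in the product of the two classical systems. At fixed $t$ the spins $s$ are ferromagnetic, so $(1\pm t_B)(1-t_A)s_A$ has nonnegative mean. This is Eq. (5).

Let $\langle\cdot\rangle_\Lambda$ be the $k=0$ ground state in a box $\Lambda$ with all outside spins frozen up. Its $Z$ correlations decrease to the translation-invariant limit $\langle\cdot\rangle_+$. If the boxes $\Lambda_j\supset A_j$ are well separated, then

$$\prod_j\langle Z_{A_j}\rangle_+\le\Big\langle\prod_jZ_{A_j}\Big\rangle_+\le\prod_j\langle Z_{A_j}\rangle_{\Lambda_j}. \tag{6}$$

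Thus $\langle\cdot\rangle_+$ factorizes on distant sets.

Freezing spins raises the magnetization at $k>0$, so $m\le\langle Z_0\rangle_+$. Conversely, $\langle\cdot\rangle_\Lambda$ is a trial state with energy $|\Lambda|e(h,0)+O(|\partial\Lambda|)$ at $k=0$. This gives $e(h,k)\le e(h,0)-k\langle Z_0\rangle_+$ for $k>0$. Hence $m=\langle Z_0\rangle_+$. The same trial state with $J$ increased gives $\langle B_p\rangle_+\le-\partial_Je$ at regular $h$.

Flipping two of the three sublattices preserves every $B_p$, and yields a trial state of magnetization $-m/3$. Therefore

$$-m\le M_z^-\le-m/3, \tag{7}$$

where the left bound is $|\langle Z_0\rangle'|\le\langle Z_0\rangle$. Since $m$ is nonincreasing, part (a) follows with $h_c=\sup\{h:m(h)>0\}$, once we show that $h_c\le J$.

### B. Proof of the ratio $-1/3$

Let $h>0$ be regular with $m>0$. Let $\langle\cdot\rangle'$ be any limit point of torus ground states, in the thermodynamic limit followed by $k\to0$. The case $k=0$ throughout is allowed.

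This state is translation invariant and has minimal energy density at $k=0$. By regularity and the homogeneity of $e$ in $(J,h)$,

$$\langle B_p\rangle'=-\partial_Je\ge\langle B_p\rangle_+ .$$

Apply Eq. (5) to a box in the field $|k|$ and the torus in the field $k$, and pass to the limit. For $A=p$ the left side is nonpositive, so the right side vanishes. Since $\langle Z_B\rangle_+\ge m^{|B|}>0$, we can define

$$\chi(B)=\langle Z_B\rangle'/\langle Z_B\rangle_+,\qquad\text{and then}\qquad\chi(B\triangle p)=\chi(B). \tag{8}$$

Thus $\chi$ is constant on classes of sets that differ by plaquettes, and $\chi(\emptyset)=1$.

Over $\mathbb F_2$ one has $(1+x+y)^{2^n}=1+x^{2^n}+y^{2^n}$. Label plaquettes by their corner, and let $T_n$ be the support of $(1+x+y)^{2^n-1}$. Then

$$Z_iZ_{i+2^ne_1}Z_{i+2^ne_2}=\prod_{j\in i+T_n}B_j . \tag{9}$$

So $A^{(n)}=(A+2^ne_1)\triangle(A+2^ne_2)$ lies in the class of $A$.

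Given finitely many sets $A_\alpha$, choose disjoint sets $I_\alpha$ of $r$ positive integers each, and put

$$O_\alpha=\frac1{r\langle Z_{A_\alpha}\rangle_+^2}\sum_{n\in I_\alpha}Z_{A_\alpha^{(n)}} .$$

For real $z_\alpha$, Eq. (8) gives

$$0\le\Big\langle\big(\sum_\alpha z_\alpha O_\alpha\big)^2\Big\rangle'=\sum_{\alpha,\beta}z_\alpha z_\beta\,\chi(A_\alpha\triangle A_\beta)\,\langle O_\alpha O_\beta\rangle_+ .$$

Send all the integers to infinity, and then $r\to\infty$. By Eq. (6), $\langle O_\alpha O_\beta\rangle_+\to1$. Hence $\chi$ is positive definite.

By Bochner's theorem, $\chi(A)$ is the mean of $g_A=\prod_{i\in A}g_i$ for a random, translation-invariant configuration $g_i=\pm1$. Because $\chi(p)=1$, the spins of every plaquette of $g$ sum to $3$ or $-1$. It follows that

$$\langle Z_0\rangle'/m=\chi(\{0\})\ge-1/3 .$$

In the limit $k\to0^-$ we have $\langle Z_0\rangle'=M_z^-$, so Eq. (7) forces equality. This proves Eq. (3).

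Equality also means that $\nu_p(g)=1$ almost surely. By Lemma 1 and translation invariance, $g$ is uniform on the three crystals. This proves Eq. (4).

### C. Proof that $h_c\le J$

We show that order and disorder parameters exclude each other; compare Ref. [15] for chains.

On $2^j\times2^j$ tori the map from spins to plaquette values is a bijection [1]. Combined with a Hadamard transformation and an inversion, it gives a unitary with $B_i\mapsto X_{-i}$ and $X_i\mapsto B_{-i}$. This exchanges $h$ and $h^*=J^2/h$, up to the energy scale, and preserves regularity.

Suppose $h_c>J$, and choose a regular $h\in(J,h_c)$. Then $m=m(h)>0$ and $m_*=m(h^*)>0$. Take limits of the $k=0$ ground states at $h$ and $h^*$ along a common subsequence of these tori.

The duality maps $D_n=X_{-T_n}$ to the operator (9) with $i=0$. By Eqs. (6) and (8) at $h^*$, the state at $h$ has $\langle D_n\rangle'\ge m_*^3$.

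The set $-T_n$ lies in the closed negative quadrant and contains $(-j,0)$ for $0\le j<2^n$. Choose $r$ such sites $i_\alpha$, as evenly spaced as possible, and set

$$O=\frac1r\sum_\alpha Z_{i_\alpha}Z_{i_\alpha+2^{n+1}e_1}Z_{i_\alpha+2^{n+1}e_2}.$$

Each term has exactly one site in $-T_n$, so $O$ anticommutes with $D_n$. Also $\langle(O-m^3)^2\rangle'=\langle(O-m^3)^2\rangle_+$ by Eq. (8), and this tends to $(1-m^6)/r$ as $n\to\infty$. The Cauchy-Schwarz inequality now gives

$$m^3m_*^3\le m^3\langle D_n\rangle'=-\tfrac12\langle\{D_n,O-m^3\}\rangle'\le r^{-1/2}+o(1).$$

This is false for large $r$. ∎

## V. Vicinity of the $k=-3J$ point

We now prove Theorem 3(d) for $h>0$; the case $h=0$ follows by continuity. The proof uses the full Hamiltonian and no blockade approximation. With $n_i=(1+Z_i)/2$, Eq. (2) gives

$$H=\text{const}+2\delta\sum_in_i+4J\sum_p\mathbb 1[\nu_p\ge2]-h\sum_iX_i . \tag{10}$$

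Consider the path integral on $[-\beta,\beta]$ with all spins down at both ends. Call a maximal time interval on which a spin is up a *rod*. The path measure is a Poisson process of rods, with intensity $h^2e^{-2\delta u}\,dt\,du$ for length $u$, reweighted by the plaquette term and by exclusion on each site. Adding a rod never increases this weight.

We use the clan construction of Fernández, Ferrari and Garcia [16]. In an auxiliary time, propose rods at a rate equal to their intensity and give them exponential lifetimes of mean one. Accept a proposal with probability equal to the ratio of the new weight to the old. This process is reversible for the path measure. We run it in its stationary state.

The fate of a proposal depends only on its *ancestors*. These are the proposals alive at its birth that overlap it in imaginary time, on its own site or one of the six neighbours. The ancestors of a rod of length $u$ have intensity at most $7h^2(u+u')e^{-2\delta u'}du'$.

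Give each rod in a chain of ancestors the weight $e^{\lambda u}$, where $2\delta-\lambda=\mu=4.12h$. The expected weight of chains is bounded by iterating the kernel $7h^2(u+u')e^{-\mu u'}$. This kernel has the positive eigenfunction $\sqrt2+\mu u$, with eigenvalue

$$7(1+\sqrt2)h^2/\mu^2<1 .$$

The sum over chains therefore converges. So the rods that determine the spins at a given imaginary time reach a distance $t/2$ from it with probability $O(Ne^{-\lambda t/2})$, uniformly in $\beta$.

Proposals contained in disjoint time intervals are independent. Hence $\mathrm{Cov}[F(s(0)),F(s(t))]=O(e^{-\lambda t/2})$ for any function $F$ on a fixed torus.

Take $F=\psi_1/\psi_0$, the ratio of the normalized first excited and ground state wavefunctions, and let $\beta\to\infty$. The covariance becomes $e^{-(E_1-E_0)t}$. Thus $E_1-E_0\ge\lambda/2=\delta-2.06h$. ∎

## VI. Discussion and outlook

We have established the three regimes of the diagram conjectured in Ref. [6], and the first-order line at $k=0$, in the regions stated above. Equations (3) and (4) add exact information. Quantum fluctuations reduce the FM and crystal moments by the same factor $m(h)$, so the classical ratio $-1/3$ survives along the line.

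The diagram is not completely determined, and the following questions remain.

- *The self-dual point.* We have not proved that $h_c=J$, or that the transition there is of first order. The argument of Sec. IV C does show that $m(J)>0$ would imply a kink in $e(h,0)$ at $h=J$.

- *The melting line.* Theorems 2 and 3 force a transition as $h$ increases at each $k\in(-3J,0)$, but do not fix its order or position. Suppose that only the FM, the crystal and the PM coexist at $h=J$, $k=0$, with a jump $\Delta x$ in $\langle X\rangle$, and that Eq. (3) holds there. Equating energies to first order gives boundaries $h-J\simeq mk/\Delta x$ for $k>0$ and $h-J\simeq m|k|/(3\Delta x)$ for $k<0$. The frustrated phase would then initially extend beyond $h=J$. This is a conditional prediction.

- *Spin liquids.* Theorems 2 and 3(d) cover two cones with a common apex at $k=-3J$, $h=0$. We have not excluded a spin liquid in the wedge between them, which contains the line $k=-3J$ at small $h$.

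## Appendix A: Proof of Theorems 3(a), 3(b) and 1(c)

We use the Kirkwood-Thomas ansatz [17,18], with bounds that are uniform as $k\to0^+$. Let $\|A\|$ be the sum of the moduli of the Pauli coefficients of $A$. This norm is submultiplicative. Set

$$w=0.57,\qquad\theta_0=e^w-1=0.7682\ldots,\qquad\bar J=J+k/3,\qquad h_1=0.371\bar J .$$

**Energy denominators.** Let $\partial S$ be the set of plaquettes that meet $S$ in an odd number of sites, and let $\Delta_S=2J|\partial S|+2k|S|$.

A nonempty $S$ with $|S|<\min(L,M)$ misses a row and a column, so it lifts to the plane. There $\partial S$ is the support of a nonzero multiple of $1+x^{-1}+y^{-1}$. Its Newton polygon has at least three vertices, so $|\partial S|\ge3$. Thus

$$\Delta_S\ge6\bar J \tag{A1}$$

for such sets when $k\ge0$. It holds for all nonempty $S$ when $k>0$ and $\min(L,M)\ge1+3J/k$.

**The ansatz.** Let $C=\sum_{S\neq\emptyset}c_SX_S$. For an operator $A$ built from the $X_i$, write $A^{[p]}$ and $A^{[i]}$ for its parts that anticommute with $B_p$ and $Z_i$. With $W_p=e^{-2C^{[p]}}$ and $U_i=e^{-2C^{[i]}}$,

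$$e^{-C}He^C=\Big[-h\sum_iX_i-J\sum_pW_p-k\sum_iU_i\Big]+J\sum_pW_p(1-B_p)+k\sum_iU_i(1-Z_i). \tag{A2}$$

Put $\varphi(z)=e^z-1-z$. The bracket is a constant if

$$\sum_S\Delta_Sc_SX_S=h\sum_iX_i+J\sum_p\varphi(-2C^{[p]})+k\sum_i\varphi(-2C^{[i]})+\text{const}. \tag{A3}$$

This determines a translation-invariant series $C=\sum_nh^nC^{(n)}$ order by order. By induction, a term of order $n$ is supported in a connected set of at most $n$ sites of the triangular lattice. For $k=0$ we stop the series at order $\min(L,M)-1$, so that Eq. (A1) always applies.

For any series define $\|A\|_*=\sum_nh_1^n\|A^{(n)}\|$.

**Lemma 2.** $\|2C^{[p]}\|_*\le w$ and $\|2C^{[i]}\|_*\le w$. In particular, $\|W_p-1\|_*\le\theta_0$ and $\|U_i-1\|_*\le\theta_0$.

*Proof.* Let $u_n$ and $v_n$ be these two norms with $C$ truncated at order $n$. With $\gamma_S=\sum_{j\le n}h_1^j|c_S^{(j)}|$, define

$$x_n=\frac1N\sum_S\Delta_S\gamma_S=Ju_n+kv_n,\qquad y_n=\frac1N\sum_S|S|\Delta_S\gamma_S .$$

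Since $|\partial S|\le3|S|$, we have $\bar Ju_n\le x_n$. Equation (A1) gives $3\bar Jv_n\le y_n$.

Assume $x_n\le\bar Jw$ and $y_n\le3\bar Jw$, so that $u_n,v_n\le w$. Use Eq. (A3), the convexity of $\varphi$, and the subadditivity of $|S|$ under products. This gives

$$x_{n+1}\le h_1+x_n\varphi(w)/w,\qquad y_{n+1}\le h_1+\theta_0y_n .$$

The induction closes because $w-\varphi(w)>0.3717$ and $3w(1-\theta_0)>0.396$. ∎

**Theorem 3(a).** Let $k>0$ and $h\le h_1$. Write the last two sums of Eq. (A2) in the basis $X_S|{\Uparrow}\rangle$, where $|{\Uparrow}\rangle$ has all spins up. Column $S$ is $\Delta_S$ on the diagonal plus a vector of $\ell^1$ norm at most $\theta_0\Delta_S$. The column $S=\emptyset$ vanishes.

Apply Gershgorin's theorem to the block with $S\ne\emptyset$. It shows that $e^C|{\Uparrow}\rangle$ is the unique ground state, with gap at least $6(1-\theta_0)\bar J>\bar J$.

**Theorem 3(b).** Exchange the roles of $X$ and $Z$. Take $C=\sum_Sc_SZ_S$, acting on the $X$-polarized state, and expand in $J$ and $k$. Now $\Delta_S=2h|S|$, and the recursion gives

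$$v_{n+1}\le(J+|k|)/h+\varphi(v_n)\le w .$$

The same argument gives a gap of at least $2(1-\theta_0)h>0.46h$.

**Theorem 1(c).** In the $X$ basis the ground state of case (a) has wavefunction $e^C$. Summing first over the value of $X_i$ gives

$$\langle Z_i\rangle=\langle1/\cosh2C^{[i]}\rangle\ge1/\cosh w>0.85 .$$

The energy per site is the constant term of $-JW_p-kU_i$. It is analytic for complex $|h|<0.371J$ and bounded there by $(J+k)e^w$. Apply Vitali's theorem, first in the size and then as $k\to0^+$. It follows that $e(h,0)$ is analytic in that disc. ∎

## Appendix B: Stability of the crystals

An *interaction* is a translation-invariant sum $R=\sum_SR_S$ over connected sets, with $R_S$ supported in $S$. It need not be Hermitian. Its norm is $\|R\|_a=\sum_{S\ni0}\|R_S\|e^{a|S|}$. Let $d_p=(1-B_p)/2$, and call $p$ a *defect* if $d_p=1$.

The next statement allows a perturbation that is not small, provided it acts only on defects. Related relative bounds appear in Refs. [19,20].

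**Proposition.** Fix $a>0$ and $0<\theta<1$. There are constants $\eta,T,c'>0$ and an integer $\ell\equiv1\pmod3$ with the following property. On a torus of side $L=n\ell$, with $n$ a large multiple of three, let

$$\tilde H=V+\sum_p\sum_{S\supset p}Q_{p,S}\,d_p+R,\qquad V=\sum_pv(\nu_p),$$

be translation invariant, with $Q_{p,S}$ supported in the connected set $S$. Suppose that

$$v(1)=0,\qquad v(0),v(2)\ge D\ge\rho>0,\qquad v(3)\ge\rho,$$

$$\sum_S\|Q_{p,S}\|e^{a|S|}\le\theta D,\qquad\|R\|_a\le\eta\rho .$$

Put $\tau=T/\rho$. Then there is a number $f$, analytic in $R$ and with $|f|\le1$, such that

$$\mathrm{Tr}\,e^{-n_t\tau\tilde H}=e^{-fn^2n_t}\left[3+O(e^{-c'n})\right]\quad\text{for integers }n\le n_t\le3n. \tag{B1}$$

*Proof.* **Contours.** The Dyson expansion writes the trace as a sum over periodic spin trajectories with timed *events*. Each event is a term $Q_{p,S}d_p$ or $R_S$. The weight is $e^{-\int V}$ times the product of the negatives of their matrix elements.

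Divide space-time into cells made of an $\ell\times\ell$ block, $\ell\ge r_0$, and a time slab of length $\tau$. Two cells are adjacent if they touch. *Mark* a cell if it meets the support of an event, or a plaquette at a time when $\nu_p\ne1$. Cells in the same slab within two blocks of a marked cell are *bad*.

By Sec. II, every other cell carries a crystal label $q$, and adjacent such cells have equal labels. A *contour* $\gamma$ is a connected component of bad cells, together with the labels on its adjacent cells. Let $|\gamma|$ be its number of cells.

Each event lies within one contour. Each plaquette meets at most one contour at a time, and contributes nothing to $V$ if it meets none. The trajectories in different contours can therefore be summed independently. The trace becomes a sum of $\prod\zeta(\gamma)$ over families of non-adjacent contours with matching labels. The empty family counts three times.

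**Size of a contour.** Cut the time circle at the start of the slab in which $\gamma$ has fewest cells. That slab has at most $|\gamma|/n_t$ cells of $\gamma$. Let $n_0$ be the number of defects of $\gamma$ at the cut, and $n_R$ its number of $R$ events.

Consider the union of the event supports and the defect worldlines. A worldline starts at the cut or at an event, and every $Q$ event occurs on a worldline. So each connected component contains an $R$ event or an initial defect.

Measure space in units of $\ell$ and time in units of $\tau$. A connected set of length $\lambda$ meets $O(1+\lambda)$ cells. The total length here is at most $\ell^{-1}\sum|S|+T^{-1}\int V$, where the sum runs over events.

A marked cell that is not next to this union meets a plaquette with $\nu_p=3$ throughout the slab. Such a plaquette contributes at least $T$ to $\int V$. Hence, with an absolute constant $C_0$,

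$$|\gamma|\le C_0\Big[n_R+n_0+\ell^{-1}\sum|S|+T^{-1}\!\int V\Big]. \tag{B2}$$

**Weight of a contour.** Fix a large constant $b$. Choose $\ell$, then $T$, then $\eta$, so that

$$bC_0/\ell\le a,\qquad bC_0/T\le1-\theta,\qquad e^{bC_0}\eta T\ell^2\le1 .$$

Multiply the modulus of a trajectory weight by $e^{b|\gamma|}$ and use Eq. (B2). The result is at most $e^{bC_0n_0}e^{-\theta\int V}$ times a product of *rates*. A rate is the modulus of a matrix element times $e^{a|S|}$, with an extra factor $e^{bC_0}$ for an $R$ event.

The total rate out of any configuration is at most $\theta V+|\gamma_t|/\tau$, where $|\gamma_t|$ counts the cells of $\gamma$ in the current slab. Compare with the Markov jump process having these rates, whose path probabilities sum to one. The sum over trajectories from a fixed initial configuration is then at most $e^{bC_0n_0}e^{|\gamma|}$.

The sum of $e^{bC_0n_0}$ over initial configurations is at most $(2e^{bC_0})^{\ell^2|\gamma|/n_t}$. This is at most $e^{|\gamma|}$ for large $n$. Thus

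$$|\zeta(\gamma)|\le e^{-(b-2)|\gamma|}. \tag{B3}$$

**Summing the contours.** We follow the Pirogov-Sinai argument for complex weights [21]. Translation by one block preserves $\zeta$ and permutes the labels cyclically, because $\ell\equiv1\pmod3$.

Call a contour *small* if it fits in a cube of side $n/4$. Let $\Xi_q(\Lambda)$ be the sum over matching families of small contours, with outermost label $q$, that lie in $\Lambda$ together with their interiors and adjacent cells. Summing successively over interiors turns $\Xi_q$ into a hard-core gas of contours with outer label $q$ and activities

$$K(\gamma)=\zeta(\gamma)\prod_A\Xi_{q_A}(A)/\Xi_q(A).$$

Here $A$ runs over the interior components of $\gamma$, and $q_A$ is the label of $A$.

We claim that $|K(\gamma)|\le e^{-(b-3)|\gamma|}$. Use induction on the enclosed volume. The number of contours of size $s$ through a cell grows at most exponentially, at an absolute rate. For large $b$, the Kotecký-Preiss theorem [22] therefore gives convergent cluster expansions for the logarithms inside $\gamma$. The clusters through a given cell, weighted by $e^{\text{total size}}$, have absolute sum at most $\varepsilon$, where $\varepsilon\to0$ as $b\to\infty$.

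By symmetry, $\Xi_{q_A}(A)=\Xi_q(A')$, where $A'$ is $A$ shifted by at most one block. The two logarithms differ only by clusters within a bounded distance of $\gamma$. The product in $K(\gamma)$ therefore has modulus at most $e^{O(\varepsilon)|\gamma|}\le e^{|\gamma|}$, which proves the claim.

Let $-f$ be the sum per cell of the clusters of total size at most $n/4$. It is analytic in $R$, has modulus at most $\varepsilon$, and does not depend on $q$ or $n_t$. Let $\Lambda$ be the whole torus, or a component of the complement of the contours that are not small. Then

$$\ln\Xi_q(\Lambda)=-f|\Lambda|+O(\varepsilon|\partial\Lambda|)+O(|\Lambda|e^{-n/4}).$$

Families of small contours thus give the three leading terms of Eq. (B1). By Eq. (B3), all other families have relative weight at most a constant times

$$\exp\Big[3n^3\sum_{s\ge n/4}e^{-(b-O(1))s}\Big]-1=O(e^{-c'n}).\qquad\text{∎}$$

## Appendix C: Proof of Theorem 2

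We first show that, up to a constant, $H$ is similar to an operator satisfying the Proposition with $\|R\|_a\le\eta\rho/2$. Take $\theta=0.8$ and define $a$ by $e^{4a}=371/370$.

### 1. Small $\kappa$ and $h\le0.37J$

Let $C$ be the truncated $k=0$ series of Appx. A on the $L\times L$ torus. By Eq. (A2),

$$e^{-C}He^C=\text{const}+\tilde H_0+\kappa\sum_iU_iZ_i+R^{(0)},\qquad\tilde H_0=2J\sum_pW_pd_p .$$

Here $R^{(0)}$ consists of the terms of order at least $L$ in $-J\sum_pW_p$. The transverse field now acts only through $\tilde H_0$, and so only on defects. The field term is still not small compared with $\kappa$, and we reduce it by a second transformation.

For $Y$ built from the $X_i$, we have $d_pY=Yd_p+Y^{[p]}(1-2d_p)$ and $Z_iW_p=(W_p-2W_p^{[i]})Z_i$. Therefore

$$[\tilde H_0,YZ_i]=(\mathcal AY)Z_i+4J\sum_p\big(YW_p^{[i]}-W_pY^{[p]}\big)Z_id_p, \tag{C1}$$

where $\mathcal AY=2J\sum_pW_pY^{[p]}$.

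Write $\mathcal A=\Delta+\mathcal B$, with $\Delta X_S=2J|\partial S|X_S$. Let $\Pi$ delete the constant terms of a series and all its terms of order at least $L$. Define

$$\xi_0=U_i-1,\qquad\xi_{j+1}=-\mathcal B\Delta^{-1}\Pi\xi_j,\qquad Y_i=-\Delta^{-1}\sum_j\Pi\xi_j .$$

A term of order $n$ is supported in a connected set of at most $n$ sites containing $i$. Hence Eq. (A1) applies and $\Delta^{-1}$ is defined.

Lemma 2 gives $\|\xi_{j+1}\|_*\le\theta_0\|\Pi\xi_j\|_*$, so $\|\Delta Y_i\|_*\le\theta_0/(1-\theta_0)$. Furthermore,

$$U_i+\mathcal AY_i=1+\sum_j(\xi_j-\Pi\xi_j)=\tilde m+(\text{terms of order}\ge L), \tag{C2}$$

where $\tilde m$ is a real number. Since $\|\xi_j-\Pi\xi_j\|_*\le\|\xi_j\|_*-\|\xi_{j+1}\|_*$, the sum telescopes and gives $|\tilde m-1|\le\theta_0$. In particular $\tilde m>0.23$.

Put $G=\sum_iY_iZ_i$. In all the operators above, a term of order $n$ lies in a connected set of at most $n+4$ sites, while $(h/h_1)^n\le e^{-4an}$. Consequently, uniformly in $L$:

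- $\|G\|_{2a}=O(1/J)$ and $\|\tilde H_0\|_{2a}=O(J)$.
- $\|\sum_iU_iZ_i\|_{2a}=O(1)$.
- The terms of order at least $L$ carry an extra factor $e^{-aL}$.

Only overlapping supports contribute to a commutator. For $0\le a'<a''$ this gives

$$\|[G,A]\|_{a'}\le\frac{4\|G\|_{a''}\|A\|_{a''}}{e(a''-a')}.$$

Iterating in $j$ equal steps yields $\|\mathrm{ad}_G^jA\|_a\le j!\,(4\|G\|_{2a}/a)^j\|A\|_{2a}$.

Now conjugate by $e^{\kappa G}$ and use Eqs. (C1) and (C2). For small $\kappa/J$,

$$e^{-\kappa G}e^{-C}He^Ce^{\kappa G}=\text{const}+\sum_pv_{\kappa\tilde m}(\nu_p)+\sum_pQ_pd_p+R .$$

Here $Q_p$ is $2J(W_p-1)$ plus $\kappa$ times the coefficient of $d_p$ in Eq. (C1), summed over $i$ with $Y=Y_i$. The bounds are

$$\sum_S\|Q_{p,S}\|e^{a|S|}\le2Je^{3a}\theta_0+O(\kappa)\le1.54J+O(\kappa),\qquad\|R\|_a=O(\kappa^2/J)+O(Je^{-aL}).$$

Take $\rho=0.3\kappa$ and $D=2J-1.2\kappa$. The hypotheses hold for $\kappa\le c_1J$, with $c_1>0$ an absolute constant, and for $L$ large depending on $\kappa/J$.

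### 2. The range $c_1J\le\kappa<3J$

No transformation is needed. Take $Q=0$, $R=-h\sum_iX_i$ and $D=\rho=\min(2J-2\kappa/3,\,4\kappa/3)$. The hypotheses hold for $h\le c(3J-\kappa)$, with $c$ small. The two cases together cover $\mathcal F$.

### 3. Spectrum and states

The eigenvalues $E_j$ of $\tilde H$ are real, since it is similar to $H$ up to a real constant. Put $\lambda_j=\exp(-n\tau E_j+n^3\,\mathrm{Re}f)$. Taking the modulus of Eq. (B1) at $n_t=n,2n,3n$ gives

$$\sum_j\lambda_j^r=3+O(e^{-c'n}),\qquad r=1,2,3 .$$

Hence $\sum_j\lambda_j(1-\lambda_j)^2=O(e^{-c'n})$. Exactly three $\lambda_j$ are therefore exponentially close to one, and the others sum to $O(e^{-c'n})$. The gap is at least $c'/(2\tau)$, which is proportional to $\rho$. This proves (a).

These bounds are uniform on the segment from $(0,k)$ to $(h,k)$. At $h=0$ the three lowest states are the crystals. The spectral flow theorem carries them to three distinct pure states $\omega_q$, permuted by translations. Their average is the limit of the normalized low-energy projections, so each has minimal energy density and is a ground state. This proves (b).

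For (c), add to $H$ the sum of all translates of $\lambda O$, with $O$ any local Hermitian operator. Conjugating a Pauli string by $e^C$ multiplies it by $e^{-2C'}$, where $C'$ is the part of $C$ that anticommutes with it. By Lemma 2 and the commutator bound, the transformed perturbation has norm $\|\cdot\|_a=O(|\lambda|)$ uniformly in $L$. For small complex $\lambda$ it can be included in $R$.

For real $\lambda$, the ground state energy per site is a $\lambda$-independent constant plus $\mathrm{Re}f(\lambda)/(\ell^2\tau)+o(1)$. Cauchy's estimate bounds the second derivative of $f$ uniformly in $L$. The limiting energy density $e(\lambda)$ is thus differentiable at zero.

Any translation-invariant state $\omega$ of minimal energy density satisfies $e(\lambda)\le e(0)+\lambda\omega(O)$ for both signs of $\lambda$. So $\omega(O)=e'(0)$. There is therefore only one such state, namely $\frac13\sum_q\omega_q$. Every limit point of torus ground states is such a state. ∎

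## Appendix D: Proof of Theorem 3(c)

We apply Dobrushin's coupling method [23] to whole worldlines. Worldline updates were used at high temperature in Ref. [24]. Take $h>0$; the case $h=0$ follows by continuity.

**One worldline.** Given the other worldlines, spin $i$ feels the field

$$F_i(t)=k+J\sum_{p\ni i}\prod_{j\in p\setminus i}s_j(t).$$

If $\delta>0$, we may assume $F_i\ge\delta$, reversing all spins if necessary.

Let $\phi(t)$ be the logarithm of the ratio of the up and down amplitudes, propagated from time $0$. Let $\bar\phi(t)$ be its counterpart propagated backwards from time $\beta$. Then

$$\dot\phi=2F-2h\sinh\phi,\qquad\langle s(t)\rangle=\tanh\tfrac12(\phi+\bar\phi),$$

and $\bar\phi$ obeys the time-reversed equation.

Define $\phi_0$ by $h\sinh\phi_0=\delta$. Take $\bar\phi(\beta)=\phi_0$ and $\phi(0)\in[\phi_0,\phi_0+1]$. If $\delta>0$, both $\phi$ and $\bar\phi$ stay at or above $\phi_0$. In every case $h\cosh\phi\ge\Omega$ and $h\cosh\bar\phi\ge\Omega$. Linearizing the equations gives

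$$0\le\frac{\delta\langle s(t)\rangle}{\delta F(t')}\le\Gamma(t-t')=\frac{h^2}{\Omega^2}e^{-2\Omega|t-t'|},\qquad0\le\frac{\partial\langle s(t)\rangle}{\partial\phi(0)}\le e^{-2\Omega t}.$$

The worldline is a two-state Markov process with flip rates $he^{\mp\bar\phi}$, so its law is monotone in $F$ and $\phi(0)$. Given two sets of data, couple each worldline monotonically to the one with the pointwise minimum of the data. This yields

$$\Pr[s(t)\ne s'(t)]\le e^{-2\Omega t}+\tfrac12\int\Gamma(t-t')\,|F-F'|(t')\,dt' . \tag{D1}$$

**The full system.** Consider two path measures on $[0,\beta]$, with product boundary vectors of the above form. The final vector $\Psi$ is common and the initial vectors $\Phi,\Phi'$ differ.

Start from any coupling of the two. Repeatedly choose a site uniformly at random and resample its two worldlines using Eq. (D1). This preserves both marginals.

We have $|F_i-F_i'|\le2J\sum_{j\sim i}\mathbb 1[s_j\ne s_j']$, where the sum is over six neighbours. For $0<\lambda<2\Omega$, define

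$$P=\sum_i\sup_te^{\lambda t}\Pr[s_i(t)\ne s_i'(t)].$$

One update replaces $P$ by at most $[1-(1-\alpha)/N]P+1$, where

$$\alpha=6J\int\Gamma(t)e^{\lambda t}dt=\frac{24Jh^2}{\Omega(4\Omega^2-\lambda^2)} .$$

If $\lambda^2<4\Omega^2-24Jh^2/\Omega$, then $\alpha<1$. The two laws of $s(\beta)$ then differ in total variation by at most $Ne^{-\lambda\beta}/(1-\alpha)$.

The mean of $(\psi_1/\Psi)(s(\beta))$ in the first measure is

$$\frac{\langle\Phi|e^{-\beta H}|\psi_1\rangle}{\langle\Phi|e^{-\beta H}|\Psi\rangle}=e^{-\beta(E_1-E_0)}\left[\frac{\langle\Phi|\psi_1\rangle}{\langle\Phi|\psi_0\rangle\langle\psi_0|\Psi\rangle}+o(1)\right].$$

The allowed vectors $\Phi$ span the Hilbert space, so the leading coefficient cannot be the same for all of them. Hence $E_1-E_0\ge\lambda$. Taking the supremum over $\lambda$ proves the bound. ∎
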